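\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tripotents in Rickart JB$^*$-triples]{An elementary approach to the abundance of tripotents in Rickart JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garc\'es, Li, Peralta and Tahlawi proved that weakly order Rickart JB$^*$-triples are generated by their tripotents. We obtain this theorem in a few lines, and in an exact form: each element in the closed unit ball of such a triple is the mean of two tripotents. The argument also shows that weakly Rickart JB$^*$-triples are linearly spanned by their tripotents. A short induction then recovers the finer information in the original proof, by approximating every element with positive combinations of mutually orthogonal tripotents below its range tripotent. The Rickart property of Peirce-2 subspaces and the density of von Neumann regular elements in inner ideals are obtained along the way.
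\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and preliminaries}

In 1946, C.E. Rickart singled out the C$^*$-algebras in which the right annihilator of each element is generated by a projection, and proved that the linear combinations of projections are norm dense in any such algebra \cite[Theorem 2.10]{Rick46}. Seventy years later, Sh.A. Ayupov and F.N. Arzikulov carried Rickart's condition over to Jordan algebras by means of quadratic annihilators \cite{AyuArz}.\smallskip

The step to JB$^*$-triples is due to J.J. Garc\'es, L. Li, A.M. Peralta and H.M. Tahlawi \cite{GLPT}. They introduced weakly Rickart and weakly order Rickart JB$^*$-triples, and their study culminates in the following counterpart of Rickart's theorem: \emph{a weakly order Rickart JB$^*$-triple is the closed linear span of its tripotents} \cite[Theorem 4.5]{GLPT}. (We follow the numbering of the arXiv version.)\smallskip

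The proof in \cite{GLPT}, the only one we are aware of, is a chain of reductions. Range tripotents are studied with the help of the bidual. Their uniqueness, tested against several triple automorphisms, shows that Peirce-2 subspaces are Rickart JB$^*$-algebras \cite[Propositions 4.2 and 4.4]{GLPT}. A characterization of these algebras by hereditary subalgebras, and a lemma on operator commutativity, then allow the passage to a maximal strongly associative subalgebra, where Rickart's theorem is finally invoked \cite[Proposition 3.14, Lemma 3.15 and Theorem 3.16]{GLPT}. The aim of this note is to replace the whole chain with the continuous functional calculus of a single element.\smallskip

Section \ref{sec:means} contains the new proof. By definition, an element $a$ of a weakly order Rickart JB$^*$-triple is positive in some unital JB$^*$-algebra $E_2(e)$. If $\|a\|\leq 1$, it is therefore the mean of the two tripotents $a\pm i(e-a^2)^{1/2}$ (Theorem \ref{t:mean}). No closure is needed, and the linear span of the tripotents is also the whole space under the weaker hypotheses considered in \cite{GLPT} (Corollary \ref{c:wR}). The formula itself is the classical way of writing a self-adjoint contraction in a unital C$^*$-algebra as a mean of two unitaries. The closest precedent in triples is due to A.A. Siddiqui \cite{Sid07}, who used unitaries of Peirce-2 subspaces to write each element in the closed unit ball of a JBW$^*$-triple as the mean of two extreme points. Our contribution here is the observation that this device settles the theorem of \cite{GLPT}.\smallskip

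The original argument gives more than its statement records, since the approximating tripotents can be taken to be mutually orthogonal projections in $E_2(e)$. In section \ref{sec:orthogonal} we prove this too, with an explicit error bound, by a short induction (Theorem \ref{t:steps}). The approximants are the usual step functions of the spectral theorem; see \cite[Lemma 3.11]{Horn} for JBW$^*$-triples, and the work of A. Jen\v{c}ov\'a and S. Pulmannov\'a \cite{JenPul} for Rickart JB-algebras. The induction dispenses with any commutative subalgebra containing all the steps. The same section includes a direct proof that Peirce-2 subspaces are Rickart JB$^*$-algebras, and section \ref{sec:regular} deals with von Neumann regular elements. We use no result from \cite{GLPT}, nor any theorem on Rickart algebras.

\subsection{Background and basic definitions}

We list here the general facts on which our proofs rest; \cite{CabRod,HOS} may be consulted for the basic theory. A \emph{JB$^*$-triple} \cite{Kaup} is a complex Banach space $E$ with a continuous product $\{x,y,z\}=L(x,y)z$, symmetric and linear in $x,z$ and conjugate linear in $y$, such that
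$$[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}),$$
each $L(x,x)$ is hermitian with non-negative spectrum, and $\|\{x,x,x\}\|=\|x\|^3$. A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$. Its \emph{Peirce subspaces} are $E_j(e)=\ker (L(e,e)-\frac j2 Id)$, for $j=0,1,2$. An \emph{inner ideal} is a subspace $I$ with $\{I,E,I\}\subseteq I$, and $E(a)$ denotes the smallest closed inner ideal containing $a$.\smallskip

\noindent\emph{Functional calculus.} For each tripotent $e$, the space $E_2(e)$ is a JB$^*$-algebra with unit $e$, product $x\circ y=\{x,e,y\}$ and involution $x^*=\{e,x,e\}$. The triple product of $E$ is recovered on it as
\begin{equation}\label{eq:product}
\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*
\end{equation}
(cf. \cite[Theorem 4.1.55]{CabRod}). We write $U_x(y)=\{x,y^*,x\}$. If $h\in E_2(e)$ is self-adjoint, the closed subalgebra generated by $h$ and $e$ is a commutative C$^*$-algebra $C(\sigma(h))$, where $\sigma(h)\subseteq[-\|h\|,\|h\|]$, and $h$ and $e$ correspond to the functions $t$ and $1$ (cf. \cite[Theorem 3.2.4]{HOS}). The element $h$ is \emph{positive} when $\sigma(h)\subseteq[0,\infty)$. On this subalgebra \eqref{eq:product} becomes
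\begin{equation}\label{eq:calculus}
\{f,g,k\}=f\,\overline{g}\,k .
\end{equation}

Nothing else is required in section \ref{sec:means}. The remaining facts will be used afterwards.\smallskip

\noindent\emph{Orthogonality.} We write $a\perp b$ when $L(a,b)=0$. By \cite[Lemma 1]{BFGMP}, this relation is symmetric and
\begin{equation}\label{eq:orth}
a\perp b\ \Longleftrightarrow\ \{a,a,b\}=0\ \Longleftrightarrow\ E(a)\perp E(b).
\end{equation}
The set $\{a\}^\perp=\{b\in E: a\perp b\}$ is a closed inner ideal \cite[Lemma 3.1]{BGP}. For a tripotent $e$, the Peirce rules and \cite[Lemma 1.3]{FriRu} give
\begin{equation}\label{eq:max}
x\perp y\quad\hbox{and}\quad \|x+y\|=\max\{\|x\|,\|y\|\}\qquad (x\in E_2(e),\ y\in E_0(e)).
\end{equation}

\noindent\emph{Order.} For tripotents $v$ and $e$, the symbol $v\leq e$ means that $e-v$ is a tripotent orthogonal to $v$. This is a partial order. It holds exactly when $v$ is a projection in $E_2(e)$, and it implies $E_2(v)\subseteq E_2(e)$ (cf. \cite[\S 1]{FriRu}).

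\section{Means of tripotents in Rickart JB*-triples}\label{sec:means}

Let us recall the classes introduced in \cite[Definition 4.1]{GLPT}.

\begin{definition}\label{d:Rickart} A JB$^*$-triple $E$ is said to be
\begin{enumerate}[$(a)$]
\item \emph{weakly order Rickart} (woR) if, whenever $a\in E$ and $J$ is an inner ideal orthogonal to $E(a)$, some tripotent $e\in E$ makes $a$ a positive element of $E_2(e)$ and satisfies $J\subseteq E_0(e)$;
\item \emph{weakly Rickart} if the same holds with ``$a$ is positive in $E_2(e)$'' weakened to ``$E(a)\subseteq E_2(e)$'';
\item a \emph{SAJBW$^*$-triple} if, whenever $a\perp b$, some tripotent $e\in E$ satisfies $a\in E_2(e)$ and $b\in E_0(e)$.
\end{enumerate}
\end{definition}

We can prove the main result at once.

\begin{theorem}\label{t:mean} Each element in the closed unit ball of a woR JB$^*$-triple $E$ is the mean of two tripotents. In particular, $E$ is generated by its tripotents, even as a vector space.
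\end{theorem}

\begin{proof} Let $\|a\|\leq 1$. Taking $J=\{0\}$ in the definition, we find a tripotent $e$ such that $a$ is positive in $E_2(e)$. In the commutative C$^*$-algebra $C(\sigma(a))\subseteq E_2(e)$ put
$$u_{\pm}=a\pm i\,(e-a^2)^{1/2}.$$
These are the unimodular functions $t\pm i\sqrt{1-t^2}$. Hence $\{u_\pm,u_\pm,u_\pm\}=|u_\pm|^2u_\pm=u_\pm$ by \eqref{eq:calculus}, and $a=\frac12(u_++u_-)$.
\end{proof}

The computation only needs $a$ to be self-adjoint in $E_2(e)$. This extends the generation theorem to the other two classes, which are not covered by \cite[Theorem 4.5]{GLPT}.

\begin{corollary}\label{c:wR} Let $E$ be a weakly Rickart JB$^*$-triple or a SAJBW$^*$-triple. Then each element of $E$ is a linear combination of four tripotents.
\end{corollary}

\begin{proof} Given $a\in E$, the choice $J=\{0\}$, or $b=0$, provides a tripotent $e$ with $a\in E_2(e)$. Write $a=h+ik$ with $h$ and $k$ self-adjoint in $E_2(e)$, and apply the previous computation to suitable multiples of $h$ and $k$.
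\end{proof}

\section{Range tripotents and orthogonal approximation}\label{sec:orthogonal}

The space $C[0,1]$ is spanned by its tripotents, although no two of its non-zero tripotents are orthogonal. To produce orthogonal tripotents we must therefore use the inner ideal $J$ in Definition \ref{d:Rickart}.\smallskip

Let $b$ be an element of a woR JB$^*$-triple $E$. By \eqref{eq:orth} we may take $J=\{b\}^\perp$. We get a tripotent $v$ such that
\begin{equation}\label{eq:range}
b \hbox{ is positive in } E_2(v)\quad\hbox{and}\quad \{b\}^\perp=E_0(v),
\end{equation}
the inclusion $E_0(v)\subseteq\{b\}^\perp$ being automatic from \eqref{eq:max}. The next lemma is \cite[Lemma 4.3$(a)$]{GLPT}. We keep the idea of checking that $e-v\perp b$, but polynomial approximation takes the place of the bidual.

\begin{lemma}\label{l:least} Let $e$ and $v$ be tripotents in a JB$^*$-triple $E$. If $b$ is positive in $E_2(e)$ and $v$ satisfies \eqref{eq:range}, then $v\leq e$.
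\end{lemma}

\begin{proof} By \eqref{eq:calculus}, the odd powers of $b$ are the iterates $L(b,b)^k b$, so they are the same in $E_2(e)$ and in $E_2(v)$. On $[0,\|b\|]$ the function $t^2$ is a uniform limit of odd polynomials. Hence $b$ also has the same square in both algebras, that is, $\{b,b,e\}=\{b,b,v\}$. Thus $w=e-v$ lies in $\{b\}^\perp=E_0(v)$. Now $v+w=\{e,e,e\}=v+\{w,w,w\}$ shows that $w$ is a tripotent.
\end{proof}

In particular, \eqref{eq:range} determines $v$. As in \cite{GLPT}, we call it the \emph{range tripotent} of $b$ and denote it by $R(b)$. The following theorem applies to every $a\in E$, with $e=R(a)$.

\begin{theorem}\label{t:steps} Let $e$ be a tripotent in a woR JB$^*$-triple $E$, and let $a$ be positive in $E_2(e)$. Suppose that $\|a\|\leq n\delta$, where $n\in\mathbb{N}$ and $\delta>0$. Then there are tripotents $e=e_1\geq e_2\geq\dots\geq e_n$ such that
$$\|a-\delta(e_1+\dots+e_n)\|\leq\delta .$$
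Consequently, $\|a-\sum_{k=1}^n k\delta\, p_k\|\leq\delta$ for certain mutually orthogonal projections $p_1,\dots,p_n$ of $E_2(e)$.
\end{theorem}

\begin{proof} We argue by induction on $n$. If $n=1$, then $\sigma(a)\subseteq[0,\delta]$, and so $\|a-\delta e\|\leq\delta$. If $n>1$, let $b$ and $c$ be the positive and negative parts of $a-\delta e$ in $C(\sigma(a))\subseteq E_2(e)$. Then
$$a-\delta e=b-c,\qquad \|b\|\leq(n-1)\delta,\qquad \|c\|\leq\delta,\qquad \{b,b,c\}=0 .$$
Put $e_2=R(b)$. We have $c\in E_0(e_2)$ by \eqref{eq:range}, and $e_2\leq e$ by Lemma \ref{l:least}. The induction hypothesis, applied to $b$ and $e_2$, gives tripotents $e_2\geq\dots\geq e_n$ such that $d=b-\delta(e_2+\dots+e_n)$ has norm at most $\delta$. Since $d\in E_2(e_2)$, we conclude from \eqref{eq:max} that
$$\|a-\delta(e_1+\dots+e_n)\|=\|d-c\|=\max\{\|d\|,\|c\|\}\leq\delta .$$
For the last assertion take $p_k=e_k-e_{k+1}$, with $e_{n+1}=0$.
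\end{proof}

\begin{remark} The same induction shows that a weakly Rickart JB$^*$-algebra $M$ is generated by its projections \cite[Theorem 3.16]{GLPT}. The hypothesis is now that each positive $b\in M$ admits a projection $p$ with $p\circ b=b$, and with $p\circ z=0$ for every self-adjoint $z$ satisfying $U_z(b)=0$. Start with a positive $a\in M$ and a projection $e$ such that $e\circ a=a$. In the inductive step, let $e_2$ be the projection $p$ associated with $b=(a-\delta e)^+$. The self-adjoint elements $c$ and $e-p$ are orthogonal to $b$, the latter because $\{b,b,e-p\}=b^2\circ(e-p)=0$. Hence $U_c(b)=U_{e-p}(b)=0$, and so $p\circ c=p\circ(e-p)=0$. This means that $c\in M_0(p)$ and $p\leq e$, which is all that the step requires.
\end{remark}

The Rickart property of Peirce-2 subspaces \cite[Proposition 4.4]{GLPT} has played no role above, but it also follows quickly from Lemma \ref{l:least}. Recall that a JB$^*$-algebra $M$ is \emph{Rickart} when, for each positive $a\in M$, the set $\{z\in M_{sa}:U_z(a)=0\}$ equals $U_p(M_{sa})$ for some projection $p\in M$.

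\begin{proposition} If $e$ is a tripotent in a woR JB$^*$-triple $E$, then $M=E_2(e)$ is a Rickart JB$^*$-algebra.
\end{proposition}

\begin{proof} Let $a\in M$ be positive. By Lemma \ref{l:least}, $v=R(a)$ is a projection in $M$. Take $z\in M_{sa}$. If $z\perp a$, then $U_z(a)=\{z,a,z\}=0$. Conversely, suppose that $U_z(a)=0$. By the Shirshov--Cohn theorem \cite[Corollary 2.2]{Wright}, the JB$^*$-subalgebra generated by $a$ and $z$ embeds in a C$^*$-algebra. There $(a^{1/2}z)^*(a^{1/2}z)=zaz=0$, whence $az=za=0$ and $\{a,a,z\}=0$. Thus $U_z(a)=0$ if and only if $z\in\{a\}^\perp=E_0(v)$. Since $\{v,v,z\}=v\circ z$ by \eqref{eq:product}, this happens precisely when $(e-v)\circ z=z$, that is, when $z\in U_{e-v}(M_{sa})$.
\end{proof}

\section{von Neumann regularity}\label{sec:regular}

An element $x$ of a JB$^*$-triple $E$ is \emph{von Neumann regular} if $x\in\{x,E,x\}$. We finish by deriving the density statement of \cite[Theorem 5.4]{GLPT} from the construction in Theorem \ref{t:steps}.

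\begin{corollary} Let $I$ be an inner ideal, not necessarily closed, of a woR JB$^*$-triple $E$. Then the positive linear combinations of mutually orthogonal tripotents of $I$ are dense in $I$, and all of them are von Neumann regular.
\end{corollary}

\begin{proof} Fix $a\in I$ and $\delta>0$, and choose $n\geq2$ with $\|a\|\leq n\delta$. We keep the notation of the proof of Theorem \ref{t:steps}, with $e=R(a)$. Then $a=x+y$, where $x=b+\delta e_2$ is invertible in $E_2(e_2)$ and $y=\delta(e-e_2)-c$ lies in $E_0(e_2)$. By \eqref{eq:max},
$$\{a,z,a\}=\{x,z,x\}=U_x(z^*)\qquad(z\in E_2(e_2)),$$
where $U_x$ and the involution are those of $E_2(e_2)$. As $x$ is invertible, $U_x$ is bijective \cite[Theorem 4.1.3]{CabRod}. Hence $E_2(e_2)\subseteq\{a,E,a\}\subseteq I$. It follows that $p_2,\dots,p_n\in I$, and $\|a-\sum_{k=2}^n k\delta\,p_k\|\leq2\delta$.\smallskip

Finally, if $s=\sum_j\lambda_jv_j$ with $\lambda_j>0$ and mutually orthogonal tripotents $v_j$, then $s=\{s,\sum_j\lambda_j^{-1}v_j,s\}$.
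\end{proof}

\end{document}
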